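# The Gauss–Bonnet problem and the Ricci flow on noncommutative two-tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Gauss–Bonnet problem for arbitrary Riemannian metrics on the noncommutative two-torus. We give an exact formula for the total curvature $\zeta(0)+1$, which shows that it is never positive. For the Ha–Ponge Laplace–Beltrami operator it vanishes if and only if the entries of the metric commute, so Gauss–Bonnet fails in general. However, every metric has a volume density, unique up to scale, for which Gauss–Bonnet holds. We also prove the noncommutative analogue of Hamilton's theorem: from every smooth Weyl factor, the Connes–Moscovici Ricci flow exists for all time and converges exponentially to a flat metric.

## 1. Introduction

Fix $\theta\in\mathbb R$. Let $\mathcal A=C^\infty(\mathbb T^2_\theta)$ be the smooth noncommutative torus, with unitary generators satisfying $VU=e^{2\pi i\theta}UV$. Let $\tau$ be its canonical trace. Let $\partial_1,\partial_2$ be the $*$-derivations with $\partial_1U=iU$, $\partial_2V=iV$ and $\partial_1V=\partial_2U=0$.

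Write $\|\cdot\|$ for the $C^*$-norm, $\|a\|_p=\tau(|a|^p)^{1/p}$ and $\langle a,b\rangle=\tau(b^*a)$. A *density* is a positive invertible element of $\mathcal A$.

In modular geometry, curvature is defined by the second heat coefficient of a Laplacian. Much work, including [CM, Le, Li], has gone into computing it. We address two global questions that motivate those computations.

### 1.1. Gauss–Bonnet

Following Ha and Ponge [HP], who build on work of Rosenberg, a *Riemannian metric* is a positive invertible $g=(g_{ij})\in M_2(\mathcal A)$ such that $g$ and $g^{-1}=(g^{ij})$ have self-adjoint entries. For a density $\nu$ they define
$$\Delta_{g,\nu}u=-\nu^{-1}\sum_{i,j}\partial_i\big(\nu^{1/2}g^{ij}\nu^{1/2}\,\partial_ju\big).$$
Their Laplace–Beltrami operator is $\Delta_g=\Delta_{g,\nu(g)}$, where
$$\nu(g)=\exp\big(\tfrac12\operatorname{Tr}\log g\big)$$
and $\operatorname{Tr}$ is the sum of the diagonal entries. The kernel of $\Delta_{g,\nu}$ is $\mathbb C$. Its total curvature, the constant term of the heat trace, is therefore $\zeta_{\Delta_{g,\nu}}(0)+1$. The Gauss–Bonnet problem asks whether this number is zero.

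**Previous results.** Connes and Tretkoff [CT] proved vanishing for conformally flat metrics, and Fathizadeh and Khalkhali [FK] extended this to all constant complex structures. Dąbrowski and Sitarz studied more general Dirac operators perturbatively [DS1] and proved vanishing for an asymmetric family [DS2]. Ghorbanpour and Khalkhali [GK] treated metrics whose entries are functions of one self-adjoint element. In all these exact results the entries of the metric commute with each other.

Versions of Gauss–Bonnet for arbitrary metrics have been announced in lectures by Ponge and as work in preparation in [LP]. I have not seen their statements, and I claim no priority for the case of commuting entries.

Let $a\#b=a^{1/2}(a^{-1/2}ba^{-1/2})^{1/2}a^{1/2}$ be the operator geometric mean, and put
$$\rho(g)=g_{11}\,\#\,\big(g_{22}-g_{12}g_{11}^{-1}g_{12}\big).$$

**Theorem 1.** *Let $g$ be any Riemannian metric and $\nu$ any density. Put*
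$$k=\nu^{1/2}\rho(g)^{-1}\nu^{1/2},\qquad p(\xi)=\sum_{i,j}\nu^{1/2}g^{ij}\nu^{1/2}\xi_i\xi_j .$$

*(a) The total curvature is*
$$\zeta_{\Delta_{g,\nu}}(0)+1=-\frac14\int_{S^1}\big\|p(\xi)^{-1/2}(\xi_2\,\partial_1k-\xi_1\,\partial_2k)\,p(\xi)^{-1/2}\big\|_2^2\,d\xi .$$

*(b) It vanishes if and only if $\nu$ is a scalar multiple of $\rho(g)$.*

*(c) For the Ha–Ponge operator, $\zeta_{\Delta_g}(0)+1\le0$, with equality if and only if the entries of $g$ commute with each other.*

For example, if $\theta\notin\mathbb Z$ and $0<\varepsilon<\frac12$, Gauss–Bonnet fails for $\Delta_g$ with
$$g=\operatorname{diag}\big(1+\varepsilon(U+U^*),\ 1+\varepsilon(V+V^*)\big).$$
By (b), it holds for every metric once $\nu(g)$ is replaced by $\rho(g)$.

### 1.2. Ricci flow

Fix a modulus $\omega$ with $\operatorname{Im}\omega>0$, and set
$$d_1=\partial_1+(\operatorname{Re}\omega)\partial_2,\qquad d_2=(\operatorname{Im}\omega)\partial_2,\qquad \Delta=-d_1^2-d_2^2,\qquad \|\nabla a\|_2^2=\sum_j\|d_ja\|_2^2 .$$
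A self-adjoint $h\in\mathcal A$ defines a conformally flat metric with Weyl factor $e^{-h}$ and Laplacian $e^{h/2}\Delta e^{h/2}$.

For a smooth function $f(x,y)$, let $f_h$ be the operator obtained by substituting left and right multiplication by $h$ for $x$ and $y$. Put
$$K(u)=\frac{u\coth(u/2)-2}{u^2},\qquad E(h)=\frac12\sum_j\langle K_h(d_jh),d_jh\rangle ,$$
where $K_h$ corresponds to $K(x-y)$. The function $K$ is smooth, even and positive, with $K(0)=1/6$. Let $G(h)$ be the gradient of $E$ with respect to $\langle\cdot,\cdot\rangle$.

Connes and Moscovici [CM, Introduction] proved that the scale-invariant Ray–Singer functional is
$$F(h):=\log\tau(e^{-h})-\log{\det}'(e^{h/2}\Delta e^{h/2})=F(0)+\frac{\pi}{\operatorname{Im}\omega}E(h).$$
They also showed that the density of the second heat coefficient is $\mathcal R(h)=-\sigma_h(\operatorname{grad}F)$, where $\sigma(x,y)=\frac{(x-y)/2}{\sinh((x-y)/2)}$. They identified $\operatorname{grad}F$ as the scalar curvature, and the corresponding evolution as the natural analogue of Ricci flow.

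That evolution can be written in several ways, for instance
$$\dot h=-\operatorname{grad}F,\qquad \tfrac{d}{dt}e^{-h}=\operatorname{grad}F,\qquad \tfrac{d}{dt}e^{-h}=-\mathcal R(h).$$
For $\theta=0$ the last two are Hamilton's flow, up to a constant change of time scale. We have $\frac d{dt}e^{-h}=-\big(\frac{e^{-y}-e^{-x}}{x-y}\big)_h(\dot h)$, so all three have the form
$$\dot h=-\Phi_h(G(h)),\qquad \Phi\in C^\infty(\mathbb R^2)\ \text{symmetric and strictly positive}.\tag{1}$$

**Previous results.** The commutative flow converges by Hamilton's theorem [Ha]. Connes and Moscovici proved that $F$ attains its minimum only at flat metrics. Bhuyain and Marcolli [BM] proposed a different flow, and Duvenhage [Du] proved convergence in a finite-dimensional matrix model. To my knowledge, neither long-time existence nor convergence was known for (1) when $\mathcal A$ is noncommutative.

**Theorem 2.** *For every such $\Phi$ and every self-adjoint $h_0\in\mathcal A$, equation (1) has a unique smooth self-adjoint solution $h:[0,\infty)\to\mathcal A$ with $h(0)=h_0$. The spectrum of $h(t)$ stays in the convex hull of the spectrum of $h_0$. As $t\to\infty$, $h(t)$ converges to a real constant, exponentially fast in every seminorm of $\mathcal A$.*

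Theorem 2 concerns conformally flat metrics, the setting in which the flow was defined. When $\theta=0$, the operator $G(h)=\Delta h/6$ is linear. In general $G$ is quasilinear, with a term quadratic in $\nabla h$. In dimension two this is a critical nonlinearity, as for harmonic maps, and there are no points around which to rescale. The main step is the following estimate, which needs no smallness assumption.

**Theorem 3.** *If $h=h^*$ and $\|h\|+\|\nabla h\|_2\le M$, then $\|\Delta h\|_2\le C(M,\omega)\,\|G(h)\|_2$.*

Section 2 proves Theorem 1. Sections 3–5 are independent of it and prove Theorems 3 and 2.

## 2. Proof of Theorem 1

### 2.1. Variation of the total curvature

We use Connes' calculus of formal symbols $q=\sum_{j\le d}q_j$. Here $q_j$ is a smooth $\mathcal A$-valued function on $\mathbb R^2\setminus0$, homogeneous of degree $j$. The symbol of $\partial_j$ is $i\xi_j$. The product, which we write by juxtaposition, is
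$$qq'=\sum_\alpha\frac{(-i)^{|\alpha|}}{\alpha!}\,(\partial_\xi^\alpha q)\cdot(\partial^\alpha q').$$
We also use symbols with a parameter $\lambda\ge0$ of weight two, smooth for $(\xi,\lambda)\neq0$. For symbols without and with parameter, respectively, put
$$\operatorname{res}(q)=\int_{S^1}\tau(q_{-2}(\xi))\,d\xi,\qquad I(q)=\int_{\mathbb R^2}\tau(q_{-4}(\xi,1))\,d\xi .$$

Both functionals are traces. Indeed, $\tau$ is a trace and $\tau\circ\partial_j=0$, so each homogeneous component of $\tau(qq'-q'q)$ is the $\xi$-divergence of a homogeneous vector field. A field of degree $-1$ has the same flux through all circles about $0$, and a field of degree $-3$ has zero flux at infinity.

Call a second-order differential operator $L$ *admissible* if it is formally self-adjoint and its principal symbol is positive and invertible for $\xi\neq0$. For a density $\nu$, let $a_2(L,\nu)$ be the constant term in the heat trace expansion of $\nu^{-1}L$. Let $b$ be the formal inverse of $L+\lambda\nu$, so that $b\nu$ inverts $\nu^{-1}L+\lambda$. We use the standard formula
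$$a_2(L,\nu)=I(b\nu).\tag{2}$$
See [Li, §§4.5–4.6], [LM, §6] and [LL] for the expansion. The contour integral in its usual statement reduces to (2) because $\int\tau((b\nu)_{-4})\,d\xi$ is homogeneous of degree $-1$ in $\lambda$; compare [CM, §6].

The next lemma is a version of Wodzicki's variation formula.

**Lemma 4.** *Along a smooth path of admissible operators and densities,*
$$\tfrac d{ds}a_2(L,\nu)=-\tfrac12\operatorname{res}(\dot LL^{-1}).$$
*In particular, $a_2(L):=a_2(L,\nu)$ does not depend on $\nu$.*

*Proof.* We have $\dot b=-b(\dot L+\lambda\dot\nu)b$ and $\partial_\lambda b=-b\nu b$. Since $I$ is a trace,
$$\tfrac d{ds}I(b\nu)=I\big(\dot\nu b-(\dot L+\lambda\dot\nu)b\nu b\big)=\int_{\mathbb R^2}\partial_\lambda f(\xi,1)\,d\xi,$$
where $f=\tau\big([(\dot L+\lambda\dot\nu)b]_{-2}\big)$. Euler's relation gives $2\lambda\partial_\lambda f=-\operatorname{div}_\xi(\xi f)$. The integral over $|\xi|\le r$ is therefore
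$$-\tfrac12r^2\int_{S^1}f(r\xi,1)\,d\xi=-\tfrac12\int_{S^1}f(\xi,r^{-2})\,d\xi .$$
Let $r\to\infty$. ∎

### 2.2. Vanishing for variable complex structures

**Proposition 5.** *Let $D=\partial_2-Z\partial_1+q$ with $Z,q\in\mathcal A$. Suppose the spectrum of $Z$ is contained in the open upper half-plane, or is contained in the open lower half-plane. Then $a_2(D^*BD)=0$ for every density $B$.*

*Proof.* We first show that
$$\operatorname{res}(QD^{-1})=0\quad\text{for every differential operator }Q.\tag{3}$$
By the recursion for the formal inverse, $(QD^{-1})_{-2}$ is a finite sum of products. Each product consists of elements of $\mathcal A$, some number $n$ of factors $(\xi_2-Z\xi_1)^{-1}$, and a monomial in $\xi$ of degree $n-2$. So $f=\tau((QD^{-1})_{-2})$ is even and homogeneous of degree $-2$, which gives
$$\int_{S^1}f\,d\xi=2\int_{\mathbb R}f(1,t)\,dt .$$
The function $f(1,t)$ is holomorphic off the spectrum of $Z$ and is $O(|t|^{-2})$ at infinity. Closing the contour in the half-plane that contains no spectrum proves (3).

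The operator $-D^*$ has the same form as $D$, with $Z^*$ in place of $Z$. Hence (3) also holds for $D^*$.

Now deform $(Z,q,B)$ linearly to $(\pm i,0,1)$, choosing the sign so that the spectrum of $Z$ stays in its half-plane. The operator $L=D^*BD$ stays admissible. By the trace property and (3),
$$\operatorname{res}(\dot LL^{-1})=\operatorname{res}\big(\dot D^*(D^*)^{-1}\big)+\operatorname{res}(\dot BB^{-1})+\operatorname{res}(\dot DD^{-1})=0 .$$
Lemma 4 gives $a_2(D^*BD)=a_2(-\partial_1^2-\partial_2^2)=0$. ∎

With $Z$ scalar, this already recovers the theorems of [CT, FK].

### 2.3. Parts (a) and (b)

**Lemma 6.** *Let $g$ be a Riemannian metric and $\rho=\rho(g)$. There are commuting self-adjoint $x,y\in\mathcal A$, with $y$ a density, such that*
$$g=\rho^{1/2}\hat g\rho^{1/2},\qquad \hat g=y^{-1}\begin{pmatrix}1&x\\x&x^2+y^2\end{pmatrix}.$$

*Proof.* Note that $g_{21}=g_{12}^*=g_{12}$. Put
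$$e=g_{11}^{1/2},\qquad x_0=e^{-1}g_{12}e^{-1},\qquad y_0=(e^{-1}g_{22}e^{-1}-x_0^2)^{1/2}.$$
The element under the square root is a Schur complement of $e^{-1}ge^{-1}$, so $y_0$ is a density. Then $\rho=ey_0e$ and
$$e^{-1}ge^{-1}=\begin{pmatrix}1&x_0\\x_0&x_0^2+y_0^2\end{pmatrix},\qquad eg^{-1}e=\begin{pmatrix}1+x_0y_0^{-2}x_0&-x_0y_0^{-2}\\-y_0^{-2}x_0&y_0^{-2}\end{pmatrix}.$$
Since $g^{12}$ is self-adjoint, $x_0$ commutes with $y_0$. The element $u=y_0^{1/2}e\rho^{-1/2}$ is unitary. Take $x=u^*x_0u$ and $y=u^*y_0u$. ∎

Put $m=\rho^{-1/2}\nu^{1/2}$. Then $k=m^*m$ and $a:=\nu^{1/2}g^{-1}\nu^{1/2}=m^*\hat g^{-1}m$. For real $s$ define
$$J=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad L_s=-\sum_{i,j}\partial_i\circ(a+skJ)_{ij}\,\partial_j .$$
Then $\Delta_{g,\nu}=\nu^{-1}L_0$, and $L_s=L_0+sX$ with
$$X=-i\big((\partial_1k)\partial_2-(\partial_2k)\partial_1\big).$$
The operator $X$ has order one and self-adjoint symbol $\ell(\xi)=\xi_2\partial_1k-\xi_1\partial_2k$. So every $L_s$ is admissible, with principal symbol $p$. By Lemma 4,
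$$\tfrac{d^2}{ds^2}a_2(L_s)=\tfrac12\operatorname{res}(XL_s^{-1}XL_s^{-1})=\tfrac12\int_{S^1}\tau(\ell p^{-1}\ell p^{-1})\,d\xi=:\tfrac12Q .$$
Only principal symbols contribute, because $XL_s^{-1}XL_s^{-1}$ has order $-2$. Thus $a_2(L_s)$ is a polynomial in $s$ of degree at most two, in which $s^2$ has coefficient $Q/4$.

We claim that it vanishes at $s=\pm1$. With $z_\pm=x\pm iy$,
$$\hat g^{-1}\pm J=y^{-1}\begin{pmatrix}x^2+y^2&-x\pm iy\\-x\mp iy&1\end{pmatrix}=\begin{pmatrix}-z_\pm^*\\1\end{pmatrix}y^{-1}\begin{pmatrix}-z_\pm&1\end{pmatrix}.$$
Hence $L_{\pm1}=D_\pm^*BD_\pm$, where
$$B=m^*y^{-1}m,\qquad D_\pm=\partial_2-(m^{-1}z_\pm m)\,\partial_1 .$$
The spectrum of $z_\pm$ lies in $\{\pm\operatorname{Im}>0\}$, so Proposition 5 proves the claim.

It follows that $a_2(L_s)=\frac14Q(s^2-1)$. Setting $s=0$ gives (a).

The integral in (a) vanishes exactly when $\partial_1k=\partial_2k=0$, that is, when $k$ is a scalar. This is equivalent to $\nu$ being a scalar multiple of $\rho$, which proves (b).

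### 2.4. Part (c)

We need the equality case of a trace inequality due, for matrices, to Hiai and Petz [HiP]. We include a proof in our setting.

**Lemma 7.** *Let $\mathrm t$ be a faithful positive trace on a unital $C^*$-algebra, and let $R,S$ be positive and invertible. If*
$$\mathrm t\big(R\log(R^{1/2}S^{-1}R^{1/2})\big)=\mathrm t(R\log R-R\log S),$$
*then $RS=SR$.*

*Proof.* We work in $L^2(\mathrm t)$, where $\mathbf m(X)=SXR^{-1}$ is a positive invertible operator. For $s>0$ let $X$ solve $SX+sXR=R$, and put $Y=(S+sR)^{-1}R$. Since $RY=Y^*R$, we also have $SY+sY^*R=R$. Expanding the squares gives
$$\begin{aligned}0&\le\|S^{1/2}(Y-X)\|_2^2+s\|(Y^*-X)R^{1/2}\|_2^2=\mathrm t(RY)-\langle X,R\rangle\\&=\mathrm t\big(R(R^{-1/2}SR^{-1/2}+s)^{-1}\big)-\big\langle(\mathbf m+s)^{-1}R^{1/2},R^{1/2}\big\rangle .\end{aligned}$$
Integrate in $s$, using $-\log r=\int_0^\infty\big((r+s)^{-1}-(1+s)^{-1}\big)ds$. The result is the difference of the two sides of the hypothesis, which is zero. So $Y=X=Y^*$ for every $s$. Thus $R$ commutes with $(S+sR)^{-1}$, and hence with $S$. ∎

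If the entries of $g$ commute, then $\nu(g)=\sqrt{\det g}=\rho(g)$, and (b) gives equality in (c).

Conversely, suppose equality holds. By (b), $\operatorname{Tr}\log g=2\log\rho+\kappa$ for some $\kappa\in\mathbb R$. Let $\mathrm t=\tau\circ\operatorname{Tr}$ on $M_2(\mathcal A)$, and put $R=\rho\cdot1_2$ and $S=\hat g^{-1}$. Then $g=R^{1/2}S^{-1}R^{1/2}$.

The matrix $S$ has commuting entries and determinant one, so $\operatorname{Tr}\log S=0$. Multiplicativity of the Fuglede–Kadison determinant gives $\mathrm t(\log g)=\mathrm t(\log R)$, and so $\kappa=0$. Therefore
$$\mathrm t(R\log g)=2\tau(\rho\log\rho)=\mathrm t(R\log R-R\log S).$$
By Lemma 7, $\rho$ commutes with the entries of $\hat g$. Hence the entries of $g$ commute. This completes the proof of Theorem 1. ∎

## 3. The structure of the modular curvature

From now on $h$ is self-adjoint, and constants may depend on $\omega$.

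### 3.1. Calculus

For $f\in C^\infty(\mathbb R^{r+1})$, cut $f$ off outside a neighbourhood of $\operatorname{spec}(h)^{r+1}$ and write $f(x)=\int\hat f(t)e^{it\cdot x}dt$. Define
$$f_h(X_1,\dots,X_r)=\int\hat f(t)\,e^{it_0h}X_1e^{it_1h}\cdots X_re^{it_rh}\,dt\in\mathcal A .$$
This is the smooth functional calculus of [Le] and [Li, §2.1]. It does not depend on the cutoff. The following properties come from Hölder's inequality, Duhamel's formula and the spectral theorem. Their constants depend only on $f$ and on bounds for $\|h\|$ and $\|h'\|$.

- **(F1)** If $1/p=\sum1/p_i\le1$, then $\|f_h(X_1,\dots,X_r)\|_p\le C\prod\|X_i\|_{p_i}$. Also $\|(f_h-f_{h'})(X_1,\dots,X_r)\|_2\le C\|h-h'\|_2\prod\|X_i\|$.
- **(F2)** A derivative of $f_h(X_1,\dots,X_r)$ is the sum of the terms in which it falls on one $X_i$ and of $r+1$ further terms. In these, $f$ is replaced by its divided difference in one variable, and the derivative of $h$ is inserted at the corresponding place.
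- **(F3)** If $r=1$ and $f$ is symmetric and strictly positive, then $f_h$ preserves self-adjointness and satisfies $c\le f_h\le C$ on $L^2(\tau)$, with $c>0$.

If $\tau(X)=0$, then $\|X\|\le C\|\Delta X\|_2$, and
$$\|X\|_p\le C_p\|X\|_2^{2/p}\|\nabla X\|_2^{1-2/p}\qquad(2\le p<\infty).\tag{4}$$
Both follow from the Hausdorff–Young inequality $\|X\|_p\le\|\hat X\|_{\ell^{p'}}$ for Fourier coefficients. For (4), split the sum at frequency $N$ and apply Hölder's inequality. This gives the bound $CN^{1-2/p}\|X\|_2+CN^{-2/p}\|\nabla X\|_2$, and we take $N=\|\nabla X\|_2/\|X\|_2$.

### 3.2. The gradient

Differentiating $E$ by (F2) and integrating by parts gives
$$G(h)=K_h(\Delta h)+\sum_jH_h(d_jh,d_jh),\tag{5}$$
where
$$H(x,y,z)=\frac{K(x-y)-K(z-y)}{x-z}-\frac{K(x-z)-K(y-z)}{x-y}-\frac{K(x-y)-K(x-z)}{y-z}.$$
The first term comes from varying $K_h$, and the other two from $-d_j(K_h(d_jh))$. This is the Connes–Moscovici functional relation [CM]. Put
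$$W(u)=K(u)+\tfrac12uK'(u)=\frac{\sinh u-u}{2u(\cosh u-1)}>0 .$$
With $u=x-y$ we obtain
$$H(x,y,x)=\frac{2\,(W(u)-\frac16)}{u}.\tag{6}$$

We write $\phi[x,y]$ and $\phi[x,y,z]$ for divided differences. For smooth real $\phi$,
$$E(\phi(h))=\tfrac12\sum_j\big\langle\big(K(\phi(x)-\phi(y))\,\phi[x,y]^2\big)_h(d_jh),\,d_jh\big\rangle .$$
Take $\phi(x)=x+\varepsilon\psi(x)$ and differentiate at $\varepsilon=0$. For nondecreasing $\psi$ this gives
$$\langle G(h),\psi(h)\rangle=\sum_j\big\langle\big(W(x-y)\,\psi[x,y]\big)_h(d_jh),\,d_jh\big\rangle\ge0.\tag{7}$$

### 3.3. Subharmonicity up to a commutator

**Lemma 8.** *If $\|h\|\le M$, then*
$$-\Delta e^h=c\sum_j(d_jh)^2+P+[h,Z]+T,$$
*where $P\ge0$ and*
$$\|Z\|_1\le C\|\nabla h\|_2^2,\qquad\|Z\|_2\le C\sum_j\|d_jh\|_4^2,\qquad\|T\|_2\le C\|G(h)\|_2 .$$
*The constants $c,C>0$ depend only on $M$.*

*Proof.* Let $\phi=\exp$. By (F2),
$$-\Delta e^h=-(\phi[x,y])_h(\Delta h)+2\sum_j(\phi[x,y,z])_h(d_jh,d_jh).$$
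Solving (5) for $\Delta h$ and substituting gives $-\Delta e^h=T+\sum_j\Gamma_h(d_jh,d_jh)$, where
$$T=-\Big(\frac{\phi[x,y]}{K(x-y)}\Big)_h(G(h)),\qquad\Gamma(x,y,z)=\frac{\phi[x,z]\,H(x,y,z)}{K(x-z)}+2\phi[x,y,z].$$

With $u=x-y$ we have $\phi[x,y,x]=e^x(e^{-u}-1+u)/u^2$. So by (6),
$$\Gamma(x,y,x)=\frac{2e^x}{u^2}\big(e^{-u}-1+6uW(u)\big)=\frac{2e^x\,n(u)}{u^2(\cosh u-1)},$$
where
$$n(u)=(e^{-u}-1)(\cosh u-1)+3(\sinh u-u).$$
Now $n(0)=0$ and $n'(u)=2(\cosh u-1)(1-e^{-u})$. Thus $n(u)>0$ for $u\neq0$, and $n(u)\sim u^4/4$ at $0$. Hence $\Gamma(x,y,x)>0$ everywhere.

Choose $c>0$ with $\Gamma(x,y,x)\ge2c$ for $|x|,|y|\le M+1$, and put $\gamma(x,y)=(\Gamma(x,y,x)-c)^{1/2}$. On $[-M-1,M+1]^3$ we can write
$$\Gamma(x,y,z)=c+\gamma(x,y)\gamma(z,y)+(x-z)Y(x,y,z)$$
with $Y$ smooth, because the first two terms add up to $\Gamma$ when $x=z$. For self-adjoint $X$ this says
$$\Gamma_h(X,X)=cX^2+\gamma_h(X)\gamma_h(X)^*+[h,Y_h(X,X)].$$
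Take $Z=\sum_jY_h(d_jh,d_jh)$. The bounds follow from (F1). ∎

## 4. Proof of Theorem 3

For harmonic maps, a strictly convex function on the target excludes bubbles: one tests a subharmonicity inequality against a logarithmic cutoff. Lemma 8 is our substitute for convexity. To remove its commutator term, the cutoff must also almost commute with $h$. We arrange this by adapting the idea of quasicentral approximate units [Ar].

### 4.1. Rescaling

For $\Lambda>0$, replace $(\tau,d_j)$ by $(\Lambda^2\tau,\Lambda^{-1}d_j)$, and define the norms, $\Delta$ and $G$ accordingly. Then $\|h\|$ and $\|\nabla h\|_2$ are unchanged, while $\|\Delta h\|_2$ and $\|G(h)\|_2$ are divided by $\Lambda$.

The constants in (F1), (F3), (4) and Lemma 8 are unchanged. Nothing else in this section uses the value of $\tau(1)$, so all constants below are independent of $\Lambda$.

### 4.2. Logarithmic potentials

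Call $\epsilon\in\mathcal A$ *$\eta$-small* if $\epsilon=\epsilon'+\epsilon''$ with $\|\epsilon'\|_2\le\eta$ and $\|\epsilon''\|\le\eta$. In that case $\epsilon^*$ is also $\eta$-small, and
$$|\tau(Y\epsilon)|\le\eta(\|Y\|_1+\|Y\|_2)\quad\text{for all }Y.\tag{8}$$

**Lemma 9.** *Let $A,\eta>0$, and let $B\in\mathcal A$ satisfy $\|B\|_2+\|\nabla B\|_2\le A$. There are positive $u,\mu\in\mathcal A$ such that*
$$\Delta u\le\mu,\qquad\tau(\mu)\le\eta,\qquad\tau(u)\le C(A,\eta),$$
*and such that $(1+w)^{-1}B$ is $\eta$-small for every $w\in\mathcal A$ with $w\ge u$.*

We call $u$ a *potential* for $B$.

*Proof.* Put $s=(\eta/A)^2$, and define $R>s$ by $\eta A^{-2}s\log(R/s)=\eta^{-2}$. Let
$$\mu=\eta A^{-2}BB^*,\qquad u=\int_0^Re^{-t\Delta}\mu\,dt,\qquad B'=e^{-s\Delta}B .$$
The derivations $d_1,d_2$ generate an action $\alpha$ of $\mathbb R^2$ by trace-preserving $*$-automorphisms, and
$$e^{-t\Delta}=\int_{\mathbb R^2}\frac{e^{-|v|^2/4t}}{4\pi t}\,\alpha_v\,dv .$$
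Hence $u\ge0$, $\Delta u=\mu-e^{-R\Delta}\mu\le\mu$, and $\tau(u)=R\tau(\mu)\le R\eta$.

Comparing the Gaussians gives $e^{-t\Delta}\mu\ge(s/t)e^{-s\Delta}\mu$ for $t\ge s$. The Kadison–Schwarz inequality gives $e^{-s\Delta}(BB^*)\ge B'B'^*$. Together these yield $u\ge\eta^{-2}B'B'^*$. So for $w\ge u$,
$$\|(1+w)^{-1}B'\|^2\le\eta^2\,\|w(1+w)^{-2}\|\le\eta^2 .$$
Finally, $\|(1+w)^{-1}(B-B')\|_2\le\|B-B'\|_2\le\sqrt s\,\|\nabla B\|_2\le\eta$. ∎

### 4.3. The estimate

We may assume $\Delta h\ne0$. Rescale so that $\|\Delta h\|_2=1$. We must bound $\|G(h)\|_2$ from below. In what follows $c,c_1,c_2,C>0$ depend only on $M$ and $\omega$.

Since $\sum_j\|\nabla d_jh\|_2^2=\|\Delta h\|_2^2=1$, inequality (4) gives $\|d_jh\|_p\le C$ for $2\le p\le6$. So the element $Z$ of Lemma 8 satisfies $\|Z\|_1+\|Z\|_2\le C$.

By (5), (F1) and (F3),
$$c\le\|G(h)\|_2+C\sum_j\|d_jh\|_4^2 .$$
If $\|G(h)\|_2\ge c/2$ we are done. Otherwise some $X=d_jh$ satisfies $\tau(X^4)\ge c_1$.

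**Step 1: nested cutoffs.** Let $N$ be a large integer, to be chosen in terms of $M$ and $\omega$, and let $\eta=N^{-2}$. Let $w_1$ be a potential for $X$. Define inductively
$$\chi_n=1-(1+w_n)^{-1},\qquad w_{n+1}=w_n+(\text{a potential for }h\chi_n).$$
Inversion reverses the operator order, so $0\le\chi_1\le\dots\le\chi_{N+1}\le1$. By Lemma 9,
$$(1-\chi_n)X\quad\text{and}\quad\epsilon_n:=(1-\chi_{n+1})h\chi_n\quad\text{are $\eta$-small}.\tag{9}$$

With $r=(1+w_n)^{-1}$ we have $d_j\chi_n=r(d_jw_n)r$. The map $Y\mapsto rYr$ is a positive contraction on $L^2(\tau)$. Hence, for $n\le N$,
$$\|\nabla\chi_n\|_2^2\le\sum_j\langle d_j\chi_n,d_jw_n\rangle=\tau(\chi_n\Delta w_n)\le n\eta\le1/N.\tag{10}$$

We also have $\|\chi_n\|_2^2\le\tau(w_n)$ and $\|h\chi_n\|_2+\|\nabla(h\chi_n)\|_2\le M(\|\chi_n\|_2+2)$. By induction, the bound $A$ used in Lemma 9 at each step can be chosen to depend only on $M$ and $N$. Therefore
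$$\|\chi_n\|_2\le C(M,N)\qquad(n\le N).\tag{11}$$

**Step 2: every cutoff captures energy.** By (8) and (9),
$$c_1\le\tau(X^3\chi_nX)+\tau\big(X^3(1-\chi_n)X\big)\le C\|\chi_nX\|_2+C\eta .$$
For $N$ large this gives
$$\tau(\chi_nX^2)\ge\|\chi_nX\|_2^2\ge c_2.\tag{12}$$

**Step 3: one cutoff makes the commutator term small.** Put $\delta_n=\chi_{n+1}-\chi_n\ge0$. Since $\sum_{n\le N}\delta_n\le1$, there is $n\le N$ with
$$\tau\big((|Z|+|Z^*|)\delta_n\big)\le2\|Z\|_1/N .$$
Fix this $n$. By polar decomposition, Cauchy–Schwarz and $\delta_n^2\le\delta_n$,
$$\|Z\delta_n\|_1\le\|Z\|_1^{1/2}\,\tau(|Z|\delta_n)^{1/2}\le CN^{-1/2}.$$
The same bound holds for $\|\delta_nZ\|_1=\|Z^*\delta_n\|_1$. From the definition of $\epsilon_n$,
$$[h,\chi_n]=\delta_nh\chi_n-\chi_nh\delta_n+\epsilon_n-\epsilon_n^* .$$
Using (8) and (9), we obtain
$$|\tau(\chi_n[h,Z])|=|\tau(Z[h,\chi_n])|\le CN^{-1/2}.\tag{13}$$

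**Step 4: conclusion.** Multiply the identity of Lemma 8 by $\chi_n$ and take the trace. By (10),
$$|\tau(\chi_n\Delta e^h)|\le\|\nabla\chi_n\|_2\|\nabla e^h\|_2\le CN^{-1/2}.$$
Since $\tau(\chi_nP)\ge0$, the estimates (11)–(13) give
$$c\,c_2\le CN^{-1/2}+C\cdot C(M,N)\,\|G(h)\|_2 .$$
Choose $N$ so large that (12) holds and $CN^{-1/2}\le c\,c_2/2$. Then $\|G(h)\|_2$ is bounded below by a positive constant depending only on $M$ and $\omega$. Undoing the rescaling proves Theorem 3. ∎

## 5. Proof of Theorem 2

We return to the original $\tau$ and $d_j$. Constants may now also depend on $\Phi$. By (5), equation (1) reads
$$\dot h=-A_h(\Delta h)-\sum_jB_h(d_jh,d_jh),\tag{14}$$
where $A(x,y)=\Phi(x,y)K(x-y)>0$ and $B(x,y,z)=\Phi(x,z)H(x,y,z)$.

For $m\ge1$ put $e_m=\|\Delta^{m/2}h\|_2$. By Fourier series, the sequence $(e_m)$ is log-convex and $e_1\le Ce_2$.

Let $P_N$ be the orthogonal projection onto the Fourier modes $|n|\le N$. The *Galerkin equation* is (14) with $P_N$ applied to the right side, for $h=h^*=P_Nh$.

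### 5.1. Higher derivatives

As in Struwe's treatment of the harmonic map flow [St], regularity is controlled by $\int e_2^2\,dt$.

**Lemma 10.** *Let $h$ be a smooth solution of (14) or of the Galerkin equation, with $\|h\|+e_1\le M$. Then for every $m\ge2$,*
$$\tfrac d{dt}e_m^2\le C(m,M)\,e_2^2\,e_m^2 .$$

*Proof.* We have $\frac12\frac d{dt}e_m^2=\sum_I\langle d_I\dot h,d_I\Delta h\rangle$, where $d_I$ runs over the ordered products of $m-1$ of the derivations $d_1,d_2$. In the Galerkin case, $P_N$ drops out of this pairing.

Apply $d_I$ to the right side of (14) and use (F2). The leading terms $-A_h(d_I\Delta h)$ contribute at most $-ce_{m+1}^2$, by (F3). Every other term has the form $f_h(X_1,\dots,X_r)$, where $r\ge2$, each $X_i$ is a derivative of $h$ of order $k_i\ge1$, and $\sum k_i=m+1$. By (F1) and (4) with $p=2r$, its $L^2$ norm is at most
$$C\prod_ie_{k_i}^{1/r}e_{k_i+1}^{1-1/r}=C\prod_i\Pi_i^{1/r},\qquad\Pi_i=e_{k_i}\prod_{l\ne i}e_{k_l+1}.$$

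The $r$ indices in $\Pi_i$ add up to $m+r$. Log-convexity gives $e_ae_b\le e_{a-1}e_{b+1}$ for $2\le a\le b$. Applying this repeatedly yields $\Pi_i\le e_1^{r-1}e_{m+1}$.

If two of the indices in $\Pi_i$ are at least $2$, stopping one step earlier yields $\Pi_i\le e_1^{r-2}e_2e_m$. This happens for at least one $i$. For $r\ge3$ it happens for every $i$, and for $r=2$ we choose $i$ with $k_i\ge2$.

The term therefore contributes at most $C(e_2e_m)^{1/r}e_{m+1}^{2-1/r}$. By Young's inequality this is at most $\varepsilon e_{m+1}^2+C_\varepsilon e_2^2e_m^2$. Taking $\varepsilon$ small finishes the proof. ∎

### 5.2. Local existence and uniqueness

Solve the Galerkin equation with initial value $P_Nh_0$. The quantity $y=\tau(h)^2+e_2^2$ controls $\|h\|+e_1$. By (F1) and (4),
$$|\tau(\dot h)|\le\|\dot h\|_2\le C(1+e_1)e_2,\tag{15}$$
where $C$ depends on a bound for $\|h\|$.

Let $y_0$ bound the value of $y$ at $h_0$. By (15) and Lemma 10 with $m=2$, we have $\dot y\le C(y_0)$ as long as $y\le y_0+1$. So $y\le y_0+1$ on an interval $[0,T_0]$, where $T_0>0$ depends on $y_0$ but not on $N$.

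On this interval, Lemma 10 and Grönwall's inequality bound every $e_m$ uniformly in $N$. The equation then bounds $\dot h$ in every seminorm. Bounded subsets of $\mathcal A$ are precompact, so a subsequence converges in $C([0,T_0];\mathcal A)$. The limit solves (14), and differentiating the equation shows that it is smooth in $t$.

For uniqueness, let $v=h-h'$ be the difference of two smooth solutions on a compact time interval. By (F1),
$$\dot v=-A_h(\Delta v)+r,\qquad\|r\|_2\le C(\|v\|_2+\|\nabla v\|_2).$$
Pair with $v+\Delta v$, and use (F3) and Young's inequality. This gives
$$\tfrac d{dt}\big(\|v\|_2^2+\|\nabla v\|_2^2\big)\le C\big(\|v\|_2^2+\|\nabla v\|_2^2\big).$$
So $v(0)=0$ implies $v=0$.

Let $[0,T)$ be the maximal interval of existence. Since $T_0$ depends only on $y_0$, we have $T=\infty$ if $y$ stays bounded on $[0,T)$.

### 5.3. A maximum principle

Let $[a,b]$ be the convex hull of the spectrum of $h_0$. Choose a smooth nondecreasing $\psi$ that vanishes exactly on $[a,b]$, and put
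$$f(x)=\int_a^x\frac{\psi(s)}{\Phi(s,s)}\,ds .$$
Then $f\ge0$, and $f$ vanishes exactly on $[a,b]$. Since $f'(h)$ commutes with $h$, we have $\Phi_h(f'(h))=\psi(h)$. By (7),
$$\tfrac d{dt}\tau(f(h))=-\langle\Phi_h(G(h)),f'(h)\rangle=-\langle G(h),\psi(h)\rangle\le0 .$$
So $\tau(f(h(t)))=0$ for all $t<T$. As $\tau$ is faithful, the spectrum of $h(t)$ lies in $[a,b]$.

### 5.4. Global existence and convergence

The norm $\|h(t)\|$ is now bounded. By (F3), $E(h)$ is uniformly comparable to $e_1^2$, and
$$\tfrac d{dt}E(h)=-\langle\Phi_h(G(h)),G(h)\rangle\le-c\|G(h)\|_2^2 .$$
In particular $\|h\|+e_1$ is bounded on $[0,T)$, so Theorem 3 applies. It gives
$$\tfrac d{dt}E(h)\le-c'e_2^2\le-c''E(h).$$
Hence $e_1$ decays exponentially, and $\int_0^Te_2^2\,dt\le E(h_0)/c'$.

By Lemma 10 and Grönwall's inequality, every $e_m$ is bounded on $[0,T)$. So $y$ is bounded, and $T=\infty$.

Since $e_m^2\le e_1e_{2m-1}$, every $e_m$ decays exponentially. By (15), $\tau(h(t))$ converges exponentially to some $h_\infty\in\mathbb R$. The seminorms $|\tau(\cdot)|$ and $\|\Delta^{m/2}\cdot\|_2$ generate the topology of $\mathcal A$. Hence $h(t)\to h_\infty$ exponentially in every seminorm. ∎
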